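# A proof of Bialostocki's conjecture on zero-sum sequences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove the following statement, conjectured by Bialostocki [1, Conjecture 14].

**Theorem.** *Let $n$ be even, and let $a_1,\dots,a_n,w_1,\dots,w_n\in\mathbb Z/n\mathbb Z$ satisfy $\sum a_i=\sum w_i=0$. Then $\sum w_ia_{\sigma(i)}=0$ for some permutation $\sigma$.*

The best earlier results known to us are these.

* The conjecture has been verified for $n=2,4,6,8$ (see [7, §1]).
* Guo and Sun [7] proved it when the $w_i$ form an arithmetic progression with even difference.
* Grynkiewicz, Philipp and Ponomarenko [5] generalised this by determining all values of $\sum i\,a_{\sigma(i)}$. They record the conjecture as open. Nagy [9] also classified the sequences for which $0$ is such a value.
* For arbitrary zero-sum weights, Grynkiewicz [3] obtained a zero sum when the $n$ terms may be selected from $2n-1$ given terms. Grynkiewicz and Zhuang [6] treated prime moduli under a bound on multiplicities.

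What is new is that both zero-sum sequences are arbitrary. Evenness is necessary: for odd $n\ge3$, take $(1,-1,0,\dots,0)$ and $(0,1,\dots,n-1)$.

Our proof covers all even $n\ge10$, and we rely on the quoted verification for $n\le 8$. We cut the matrix $(a_iw_j)$ into blocks, as in [6], and study the sumset of their sets of diagonal sums. The use of maximal sumsets follows Grynkiewicz's setpartition method [4]. The function $\lambda$ below goes back to Erdős and Heilbronn [2], and the exceptional structures resemble those of Kemperman [8] and Savchev and Chen [10].

## 2. Preliminaries

Let $G$ be cyclic of order $n$. For $S\subseteq G$, let $H(S)$ be its stabiliser and $\langle S\rangle$ the subgroup generated by $S-S$. We call $S$ *periodic* if $H(S)\ne0$, and *spanning* if $\langle S\rangle=G$. Summands of an aperiodic sumset are aperiodic. An *interval* is an arithmetic progression whose difference generates $G$. A set is *punctured* if it is obtained by removing one point from a set $P$ with $|H(P)|\ge4$.

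We use three classical theorems (see [4]).

* **Kneser.** If $H=H(B_1+\dots+B_t)$, then $|\sum B_i|\ge\sum|B_i+H|-(t-1)|H|$.
* **Kemperman–Scherk.** If some element of $A+B$ has exactly one representation, then $|A+B|\ge|A|+|B|-1$.
* **Erdős–Ginzburg–Ziv (EGZ).** Among any $2m-1$ integers, some $m$ have sum divisible by $m$.

Put $\lambda_S(d)=|(S+d)\setminus S|=\lambda_{G\setminus S}(d)$. This counts the *$d$-runs* of $S$: the maximal progressions in $S$ of difference $d$ that are not whole cosets. If $S$ differs from $P$ in one point, then
$$\lambda_S(d)\ge\lambda_P(d)-1\ge|H(P)|-1\qquad(d\notin H(P)).\tag{1}$$

**Lemma 1.** *Either all $d$ with $\lambda_S(d)=1$ agree up to sign, or they all lie in $H(P)$ for a set $P$ that differs from $S$ in one point and has $|H(P)|\ge4$.*

*Proof.* Suppose $\lambda_S(d)=\lambda_S(d')=1$ and $d'\ne\pm d$. In the group ring, write $1_S(1-[d])=[p]-[p']$ and $1_S(1-[d'])=[q]-[q']$. Then
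$$[p]+[p'+d']+[q']+[q+d]=[q]+[q'+d]+[p']+[p+d'].$$
So $p\in\{q,q'+d\}$ and $p'\in\{q',q+d\}$. The choices $(p,p')=(q,q')$ and $(q'+d,q+d)$ give $d'=\pm d$. In the other two cases, $S\setminus\{p\}$ or $S\cup\{p'\}$ is invariant under $d$ and $d'$. Now use (1). ∎

Let $T$ be a sequence of nonzero elements. Put $\Sigma(T)=\sum_{d\in T}\{0,d\}$, and let $q(K)$ count the terms in a subgroup $K$. Two terms that differ up to sign have four subset sums, so Kneser's theorem gives:
$$\text{if $\Sigma(T)$ is aperiodic of size $|T|+1$, all terms agree up to sign.}\tag{2}$$
Call $T$ *thin* if $q(K)\le|K|-2$ for all $K\ne0$.

Define $0=K_0<K_1<\dots<K_s$ as follows. Call $K>K_j$ *full over $K_j$* if $q(K)-q(K_j)\ge|K/K_j|-1$. Let $K_{j+1}$ be the full subgroup of least order, and stop when there is none. Put
$$L(T)=K_s,\qquad\Phi(T)=(|K_1|,-q(K_1),\dots,|K_s|,-q(K_s),\infty),$$
and order these vectors lexicographically. Thus $T$ is thin exactly when $L=L(T)$ is zero. The terms outside $L$ are thin in $G/L$, so
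$$q(K)\le q(K\cap L)+|K/(K\cap L)|-2\qquad(K\not\le L).\tag{3}$$

**Lemma 2.**

(a) *If $T$ is thin, then $|\Sigma(T)|\ge|T|+1$.*

(b) *The subset sums of the terms in $L$ cover $L$.*

(c) *If a term $d\in L$ is an integer combination of elements of a set $E\subseteq G\setminus L$, then replacing $d$ by a suitable $b\in E$ increases $\Phi$.*

*Proof.* Let $H=H(\Sigma(T))$. If $q(H)<|H|$, Kneser's theorem gives $|\Sigma(T)|\ge|H|(1+|T|-q(H))\ge|T|+1$. This proves (a). Applied in $K_{j+1}/K_j$, it shows that the subset sums of the terms in $K_{j+1}\setminus K_j$ cover that quotient. This proves (b).

For (c), let $d\in K_{i+1}\setminus K_i$. Some primary component $d_p$ of $d$ lies outside $K_i$. The $p$-subgroups of $G$ form a chain, so $d_p$ is a multiple of some $b\in E$. Replace $d$ by $b$.

Let $j\le i$, and let $K>K_j$ contain $b$, with $|K|<|K_{j+1}|$. Then $K'=K\cap L$ contains $d_p$, so $K_j<K'<K$. By (3), the new number of terms in $K\setminus K_j$ is at most
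$$(|K'/K_j|-2)+(|K/K'|-2)+1<|K/K_j|-1.$$
So no smaller full subgroup appears. Hence $K_1,\dots,K_i$ and their counts are unchanged, and $\Phi$ increases at the next stage. ∎

A *tuple* is a list $(B_1,\dots,B_t)$ of subsets of $G$ with all $|B_i|\ge2$. Its *weight* is $\sum|B_i|$ and its *sum* is $\sum B_i$. A set is *large* if it has at least three elements. A tuple is *thin* if one can select a pair in each set so that the differences form a thin sequence.

**Lemma 3.** *If no nonempty subtuple has a coset as its sum, then the tuple is thin.*

*Proof.* Select the pairs to maximise $\Phi$, and suppose $L\ne0$. By Lemma 2(b), some set whose selected difference $d$ lies in $L$ meets two $L$-cosets. Then $d$ is a sum of two differences of that set lying outside $L$. Lemma 2(c) contradicts maximality. ∎

## 3. Families of sumsets

An element $b\in B_i$ is *redundant* if deleting it leaves the sum unchanged. Otherwise it has a *private sum*: an element of the sum all of whose representations use $b$. An irredundant element remains irredundant in every subtuple containing its set.

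An *$N$-family* is a nonempty set of $t$-tuples of weight at most $N$, all with the same sum $C$, that satisfies the following condition.

> **(F)** For each member of weight less than $N$ there are $f_1,\dots,f_t$ with $\sum f_i\notin C$ such that, for any one $i$, adjoining $f_i$ to $B_i$ gives a member.

Some $f_i$ must be new, so there is a member of weight $N$, which we call *full*. In particular, $|C|=N$ if $t=1$. The *excess* is $e=N-2t$. The family is *closed* if $C$ is aperiodic and deleting a redundant element from a member always gives a member.

**Restriction.** Let $t\ge2$. Fix a position and a set $B$ that occurs there. Among the members having $B$ in that position, let $S$ be an inclusion-maximal sum of the other sets. The corresponding $(t-1)$-tuples with sum $S$ form an $N'$-family, where $N'=N-|B|$. Indeed, taking the position to be $t$, we have $S+f_t\subseteq C$, so $\sum_{i<t}f_i\notin S$. We call this *restricting at $B$*, and write $e'$ for the new excess. Restriction preserves closedness.

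**Lemma 4.** *Suppose a member of an $N$-family contains pairs $Q_i\subseteq B_i$ whose differences $d_i$ form a thin sequence. Suppose also that, in any member containing these pairs, deleting a redundant element outside them gives a member. Then $|C|\ge N-t+1$.*

*Proof.* Let $H=H(C)$, and let $c_i$ count the $H$-cosets met by $B_i$. Among the members containing the pairs, maximise $\sum c_i$ and then minimise the weight. This member is full, since otherwise some $f_i$ lies outside $B_i+H$.

Let $X$ be the set of $i$ for which all elements of $B_i$ are redundant. For $i\in X$, minimality gives $|B_i|=c_i$ if $d_i\notin H$, and $|B_i|=c_i+1$ if $d_i\in H$. By Kneser's theorem, $\sum_XB_i$ meets at least $1+\sum_X(c_i-1)$ cosets. By Lemma 2(a), it has at least $1+\#\{i\in X:d_i\in H\}$ points in one of them. So its size is at least $1+\sum_X(|B_i|-1)$. Each remaining set has an irredundant element, so it adds at least $|B_i|-1$ points by Kemperman–Scherk. ∎

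**Lemma 5.** *Let $C=S+B$ with $|S|\ge2$. Suppose the translates $S+b$, $b\in B$, can be ordered so that each adds a new point. Assume one of the following.*

(a) *$\langle S\rangle\ne\langle C\rangle$.*

(b) *$S$ is an interval, and $C$ is not an interval with the same difference.*

(c) *$S$ and $C\ne G$ are intervals with the same difference, and an element of $B$ other than the two extreme ones is irredundant.*

*Then $|C|\ge2|S|+|B|-2$.*

*If equality holds and $S$ is a progression of difference $d$, then $\lambda_C(d)\le2$. Moreover, some difference $\delta$ of $B$ then has $\lambda_S(\delta)=1$, provided $|B|\ge3$ in* (a) *and* (b), *or $|B|\ge4$ in* (c).

*Proof.* In (a), the first translate in each $\langle S\rangle$-coset adds $|S|$ points. At equality there are two cosets, and every other translate adds exactly one point. In (b), $C$ has at least two runs, and a run containing $j$ translates has at least $|S|+j-1$ points. In (c), the two neighbours of the irredundant element are at least $|S|+1$ steps apart. These counts give the inequality and the statements about equality. ∎

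The required ordering exists if no element of $B$ is redundant. It also exists if $S$ is aperiodic and at most two elements are redundant: list those first.

Suppose $S$ is a sum of $t'$ sets of total size $N'=2t'+e'$. Write $|S|=N'-t'+1+\kappa$ and $N=N'+|B|$. The inequality of Lemma 5 then reads
$$|C|\ge N+e'+2\kappa.\tag{4}$$
If $S$ is aperiodic, then $\kappa\ge0$, and by (2) the case $e'=\kappa=0$ forces $S$ to be a progression.

A tuple is *smooth* if it consists of pairs with differences $\pm c_ig$, where $g$ generates $G$ and the $c_i$ are positive integers, and its sum is an interval of difference $g$ with $1+\sum c_i$ points.

**Proposition 6.** *Consider a closed $N$-family whose sum $C$ is spanning, with $|C|\le\min(N,n-2)$.*

(i) *If $|C|<N$, then $e=0$ and some member is smooth.*

(ii) *If $e\ge1$ and no member has a large spanning set, then $e=1$, and $C$ is an interval or is punctured.*

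**Lemma 7.** *Let $\epsilon\in\{0,1\}$. Suppose a closed $N$-family has spanning sum $C=P\cup\{x\}$, where $x\notin P$ and $P$ is a nonempty union of $K$-cosets. Suppose $|K|\ge4+\epsilon$ and $|C|\le N+\epsilon$. Then some set of some member has at least $|K|-1-\epsilon$ points in one $K$-coset and a point outside that coset.*

We prove the two statements together by induction on $t$. Both are clear for $t=1$.

*Proof of Lemma 7.* Restrict at a set $B$ of least size. All its elements are irredundant. We first show that $|S|\ge N'$.

Otherwise $t\ge3$, and $S$ is non-spanning or an interval by Proposition 6(i). By (1), $C$ is not an interval. So (4) gives $e'\le1$ and $\kappa=0$. A full member of the restricted family therefore contains a pair, and its difference $d$ has $\lambda_S(d)\le1$ because $\kappa=0$. Then $B$ is also a pair, so $\lambda_C(d)\le2$. But $x+d$ or $x-d$ lies in $C$, so $d\notin H(P)$. This contradicts (1).

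Thus $|C|\le|S|+|B|+\epsilon$. Let $B_0=B\cap(x-S)$ and $S_0=x-B_0$. Enlarge each point of $B\setminus B_0$ and of $S\setminus S_0$ to its whole $K$-coset. The sum remains $C$, so by Kneser's theorem at most $1+\epsilon$ points were added. Each point of $B_0$ is the only point of $B$ in its coset, so the lemma follows if $B\ne B_0$.

If $B=B_0$, fix $b_0\in B$. For $b\ne b_0$, the cosets $x-b+b_0+K$ are distinct and lie in $P$. Each meets $S+b_0$ in one point. Hence $|C|-|S|\ge(|B|-1)(|K|-1)>|B|+\epsilon$, a contradiction. ∎

*Proof of Proposition 6.* Call a difference $b$ of a set of a member *good* if $2b\ne0$ and $\lambda_C(b)\ge2$. Since $2\le|C|\le n-2$, Lemma 1 gives:
$$\text{elements with $\lambda_C=1$ that together generate $G$ agree up to sign.}\tag{5}$$

Suppose no difference is good. No set that is a pair has a difference of order two, so the differences of larger order generate $G$. By (5) they all equal $\pm d$ for a generator $d$. A large set would force $n\le4$, contrary to $3\le|C|\le n-2$. So $e=0$ and the members are smooth.

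Otherwise choose a good difference $b$ and a set $B$ having it, as follows.

* If $C$ is an interval, or some set that is a pair has a good difference, take $B$ of least size among the sets with a good difference.
* If not, take $b$ of greatest order, and then $B$ of least size.

Restrict at $B$, and translate so that $0,b\in B$. All other elements of $B$ are irredundant.

*Claim: $|C|\ge|S|+|B|$.* If not, then $\lambda_S(b)=1$, and each translate after $S$ and $S+b$ adds exactly one point, in any order. If the $b$-run of $S$ had at least two points, no translate could start a new run, contradicting $\lambda_C(b)\ge2$. So $S=P\cup\{x\}$ with $x\notin P\ne\emptyset$ and $b\in K=H(P)$. In particular $|K|\ge3$.

Suppose $c\in B\setminus K$, and list it third. The set $P+c$ contains a coset outside $P$. Only one point is added, so $|K|=3$ and the three translates have union $P\cup(x+K)$. This holds for every such $c$, which makes $C$ periodic. Hence $B\subseteq K$ and $C=P\cup(x+B)$.

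Since $\lambda_B(b)\ge2$, we have $|B|\ge3$ and $|K\setminus B|\ge2$. So $\lambda_C(c)\ge2$ for all $c\notin K$. Thus $C$ is not an interval, and $b$ was chosen of greatest order.

Apply Lemma 7 to the restricted family with $\epsilon=1$. Some set has at least $|K|-2$ differences in a coset $y+K\ne K$. That coset contains at least three elements of order greater than $|K|$. For $|K|\ne6$, it contains at least $\varphi(|K|)\ge4$ generators of $\mathbb Zy+K$. For $|K|=6$, at most two of its elements have order at most $6$. So some good difference has greater order than $b$. This contradiction proves the claim.

In particular, $|S|-N'\le|C|-N\le0$. There are three cases.

*Case A: $S$ is not spanning.* By (4), $|C|=N$, $e'=0$, and $S$ is a progression, of difference $d$ say. Under the hypothesis of (ii), $B$ is large and has a difference $\delta$ with $\lambda_S(\delta)=1$. As $B$ is not spanning, $\delta\ne\pm d$. So $S$ is a punctured coset. By aperiodicity, $C$ is the union of a whole coset and one translate of $S$. Hence $C$ is punctured and $|B|=3$, so $e=1$.

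*Case B: $S$ is an interval.* Suppose first that $C$ is not an interval with the same difference. By Lemma 5(b) and (4), $|C|=N$ and $e'=0$, and $B$ is spanning if it is large. Both assertions follow.

Now let $C$ be an interval with the same difference. If $B$ is large, its non-extreme elements are irredundant, because deleting a redundant one would leave a smaller set with a good difference. By Lemma 5(c) and (4), $|C|=N$ and $e'=0$, and $B$ is spanning if $|B|\ge4$. If $B$ is a pair, then $e=e'$ and both assertions follow by induction.

*Case C: $S$ is spanning and not an interval.* By induction $|S|=N'$, so $|C|=N=|S|+|B|$. Assume the hypothesis of (ii).

If $e'\ge1$, then $S=P\setminus\{x\}$ is punctured. As $C$ is aperiodic, $B$ meets two $H(P)$-cosets. The first translate from a second coset adds at least three points, giving $|C|>|S|+|B|$. If $e'=0$, then $B$ is large, so no set that is a pair has a good difference. By (5), $S$ is an interval. Both alternatives are contradictions. ∎

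**Lemma 8.** *Restrict a closed $n$-family with sum $G\setminus\{0\}$ and $e\ge2$ at a set $B$. Suppose at most one element of $B$ is redundant in $S+B$. Then $S$ is spanning and $S=G\setminus(-B)$. Moreover, $B$ is a pair, a punctured coset, or a three-term progression with redundant middle term.*

*Proof.* By (4), $S$ is spanning. Also $S\subseteq G\setminus(-B)$. If the inclusion is strict, Proposition 6(i) makes $S$ an interval with $e'=0$. Then $|B|\ge4$, and Lemma 5(c) with (4) gives $|S+B|\ge n$, which is false.

An element $b$ has private sum $s$ exactly when $b$ is the only element of $B$ with $b-s\notin B$. This means that $\lambda_B(s)=1$ and $b$ begins the $s$-run. In the first alternative of Lemma 1, only the two ends of one run can be irredundant. In the second, all irredundant elements lie in the one incomplete $H(P)$-coset. The description of $B$ follows. ∎

**Proposition 9.** *Consider an $n$-family of thin tuples with $e\ge2$ and $0\notin C$. Suppose that deleting a redundant element gives a member whenever the result is thin. Then $t\ge2$, $C=G\setminus\{0\}$, and some member has a large spanning set.*

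*Proof.* Lemma 4 applies to this family and to all its repeated restrictions. So $|C|\ge n-t+1>n/2$, whence $C$ is spanning and $t\ge2$.

Suppose $H=H(C)\ne0$, and put $S_t=C$. While $S_i$ is periodic and spanning and $i\ge2$, restrict at a smallest set $B_i$ not contained in an $H$-coset. This gives an $N_{i-1}$-family with sum $S_{i-1}$. Say the process stops at $S_u$.

Complete $B_t,\dots,B_{u+1}$ by a member of the last family, and select a thin sequence of differences $d_i$. Put $\theta_i=1$ if $d_i\in H$ and $\theta_i=0$ otherwise. Then $\sum\theta_i\le|H|-2$.

For $i>u$, mark the selected pair of $B_i$. If $\theta_i=1$, also mark a point in another $H$-coset. The unmarked points are irredundant in $S_i$. List two marked points from different cosets first, then the third if there is one, then the rest. The second translate adds a point, and it adds at least two if $S_{i-1}$ is periodic. At most $\theta_i$ later translates add nothing. So $\delta_i=N_i-|S_i|$ satisfies
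$$\delta_{u+1}\le\delta_u+1+\theta_{u+1},\qquad\delta_i\le\delta_{i-1}+\theta_i\quad(i>u+1).$$

Suppose $\delta_u>0$. If $S_u$ is spanning, then it is aperiodic, and the last family is closed by Lemma 3. Indeed, a subtuple whose sum is a coset has its period inside $H$, so it uses no $B_i$ with $i>u$, and it would make $S_u$ periodic. By Proposition 6(i), $S_u$ is therefore non-spanning or an interval. The set $S_{u+1}$ is spanning and is not an interval. The count in Lemma 5(a) or (b), with Lemma 4, gives $\delta_{u+1}\le\theta_{u+1}$.

In all cases $n-|C|=\delta_t\le1+\sum\theta_i<|H|$, which is impossible. So $C$ is aperiodic. The family is closed by Lemma 3, and Proposition 6(i) gives $C=G\setminus\{0\}$.

Suppose no large set is spanning, and restrict at a set $B$ of least size. By (4), $S$ is spanning, and $|S|\le n-|B|=N'$. If $B$ is a pair, then $e'=e\ge2$. Otherwise $S$ is a sum of at least two large sets, and again $e'\ge2$. This contradicts Proposition 6(ii). ∎

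## 4. Switches and stars

From now on $G=\mathbb Z/n\mathbb Z$, $n=2m\ge10$, and $(a,w)$ is a counterexample. We may translate either sequence, multiply it by a unit, or interchange the two.

Let $M=(a_iw_j)$. We often name rows and columns by their values $a_i$ and $w_j$. A *diagonal* of a square submatrix $\Gamma$ has one cell in each row and each column, and $D(\Gamma)$ is the set of diagonal sums. Thus $0\notin D(M)$. Submatrices are *disjoint* if they share no row or column. We write $\Gamma\vee\Gamma'$ for the submatrix on all their rows and columns.

A $2\times2$ submatrix with row difference $\xi$ and column difference $\eta$ has *value* $\pm\xi\eta$, the difference of its two diagonal sums. It is a *switch* if this value is nonzero. A matrix is *flat* if it contains no switch. A *star* is a non-flat square matrix that becomes flat when one row or column, the *pivot*, is deleted.

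For a cell $\omega=(i,j)$ and a square $\Gamma$ on rows $I$ and columns $J$, put
$$f_\omega(\Gamma)=w_j\sum_{u\in I}a_u+a_i\sum_{v\in J}w_v-|I|a_iw_j.$$
This is additive over disjoint submatrices, and $f_\omega(M)=0$. Replacing the entries by $(a_u-a_i)(w_v-w_j)$ subtracts $f_\omega(\Gamma)$ from every diagonal sum of $\Gamma$. Hence
$$D(\Gamma)=\{f_\omega(\Gamma)\}\quad\text{if $\Gamma\vee\omega$ is flat.}\tag{6}$$

In a star, this replacement for a cell $\omega$ off the pivot makes all entries off the pivot zero. So the diagonal sums are, up to translation, the entries of the pivot. Their nonzero differences are therefore values of switches in the star. Also, for a star $\Gamma$ and a disjoint cell $\omega$,
$$D(\Gamma\vee\omega)=M_\omega+\bigl(D(\Gamma)\cup\{f_\omega(\Gamma)\}\bigr)\quad\text{if $\Gamma\vee\omega$ is a star.}\tag{7}$$
These facts, and Lemma 10(a), also hold modulo any subgroup.

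**Lemma 10.**

(a) *A non-flat square matrix of size at least $4$ without two disjoint switches is a star.*

(b) *If a matrix is not flat modulo $L$, each of its switch values is an integer combination of its switch values outside $L$.*

*Proof.* (a) Let the size be $r$. Each pair of rows partitions the columns according to the difference of the two entries. Suppose two disjoint row pairs both give nontrivial partitions. At least three column pairs are separated by the second partition, and the complement of each lies in one class of the first. So the first has a class of size $r-1$. Likewise so does the second, and they must isolate the same column.

Call two rows equivalent if their partition is trivial. If $r-1$ rows are equivalent, the other row is a pivot. Otherwise the rows split into two groups of size at least two, with no equivalence between the groups. Each pair across the groups then isolates a column.

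In a four-cycle of such pairs, opposite pairs isolate the same column. If adjacent pairs isolated different columns, the two diagonals of the cycle would give nontrivial partitions with no class of size $r-1$. This is impossible. So all the pairs isolate the same column, and it is a pivot.

(b) Consider a switch with value in $L$. If its rows are inequivalent modulo $L$, a third column expresses its value as a difference of two values outside $L$. Otherwise use a third row inequivalent to both, and apply the first case. ∎

A *system* is a set of disjoint switches. We apply the terminology of Section 2 to its sequence $T$ of values. The set $D(M)$ contains a translate of $\Sigma(T)$, so $\Sigma(T)\ne G$ and $L(T)\ne G$.

Call a system *admissible* if $q(K)\le|K|$ for all subgroups $K$. By (3), it then has $q(K)\le|K|-2$ for all $K\not\le L(T)$. This gives the following rule.

> **(R)** An admissible system stays admissible if we discard some switches and insert at most two whose values lie outside $L(T)$. For a thin system, any two switches may be inserted.

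Let $t$ be the largest size of an admissible system. By (6), $M$ is not flat, so $1\le t\le m$.

## 5. The case $t<m$

### 5.1. There is a thin system of size $t$

Choose an admissible system of size $t$ with $\Phi$ maximal. Let $Z$ be the complementary square, of size $r\ge2$. Suppose $L=L(T)\ne0$, and put $\mu=|G/L|$.

By (R), $Z$ is flat modulo $L$. Let $\Gamma_1,\dots,\Gamma_s$ be the switches with values outside $L$. By (R) and Lemma 10(a), each $\Gamma_i\vee Z$ is a star modulo $L$. For every other switch $\Gamma$, the matrix $\Gamma\vee Z$ is flat modulo $L$, by Lemmas 10(b) and 2(c). So $Z$ and those other switches contribute a constant $c$ modulo $L$. By (6),
$$c+\sum_if_\omega(\Gamma_i)\equiv0\pmod L\qquad(\omega\in Z).$$

Fix a diagonal of $Z$ and work in $G/L$. Starting from the sets $D(\Gamma_i)$, let each cell $\omega$ of this diagonal be used at most once to adjoin a new element $f_\omega(\Gamma_i)$ to one set. By (7) and Lemma 2(b), no resulting sum contains $-c$. In particular $s\ge1$.

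The tuples with a fixed maximal sum form a $(2s+r)$-family, and Lemma 4 gives $s+r+1\le\mu-1$. On the other hand, $r\ge2$ and
$$r=n-2q(L)-2s\ge2(\mu-2-s),$$
so $r\ge\mu-1-s$. This contradiction shows that $L=0$.

### 5.2. One sequence has exactly $t$ nonzero terms

For any thin system of size $t$, rule (R) and Lemma 10(a) show that the complement $Z$ is flat, and that $\Delta\vee Z$ is a star for each switch $\Delta$ of the system.

Consider all lists of disjoint stars $\Gamma_1,\dots,\Gamma_t$ such that $|D(\Gamma_i)|$ equals the size of $\Gamma_i$ and the tuple $(D(\Gamma_i))$ is thin. Select a thin system inside such a list. It shows that the complement $R$ of the list is flat, and that $\Gamma_i\vee\omega$ is a star for every cell $\omega$ of $R$.

Form all tuples $(D(\Gamma_i)+c_i)$ in which $\sum c_i$ is the diagonal sum of $R$ (zero if $R$ is empty). Their sums lie in $D(M)$. By (6) and (7), those with a fixed maximal sum form an $n$-family, with $f_i=f_\omega(\Gamma_i)+c_i$ and $\sum f_i=0$. Reading (7) backwards, any deletion that leaves a thin tuple is realised by returning a cell to $R$.

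By Proposition 9, some list has sum $G\setminus\{0\}$ and has $D(\Gamma_1)$ large and spanning. By symmetry, let the pivot of $\Gamma_1$ be a row. Select a thin system of switches $\Delta_i\subseteq\Gamma_i$, with complement $Z$. The star $\Delta_1\vee Z$ has the same pivot as $\Gamma_1$, and its column values span $G$. So its non-pivot rows are equal, and they differ from the pivot by a unit. Normalise them to $0$ and the pivot to $1$.

Suppose some $\Delta_i$ has two nonzero rows $x,x'$, and let $\eta$ be its column difference. Since $\Delta_i\vee Z$ is a star, we may label the rows so that $x$ is not its pivot and $x'\eta\ne0$. Then $x$ annihilates all column differences of $Z$.

Let $y_1,y_2$ be the columns of $\Delta_1$, let $y_3$ be a third column of $\Gamma_1$, and let $y_4$ be another column of $Z$. Then $x$ is an integer combination of $x(y_1-y_3)$ and $x(y_2-y_3)$. Say the first is nonzero. Replace $\Delta_1$ and $\Delta_i$ by three switches:

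* rows $1,0$ with columns $y_2,y_3$;
* rows $x,0$ with columns $y_1,y_4$;
* rows $x',0$ with the columns of $\Delta_i$.

A subgroup containing all three values contains $x$, and hence the discarded value $(x-x')\eta$. So the new system is admissible of size $t+1$, a contradiction.

Thus $a$ has exactly $t$ nonzero terms, one in each $\Gamma_i$. If $t=2$, they are $1$ and $-1$. The sequence $w$ has a repeated value, because the elements of $G$ sum to $m\ne0$. This gives a zero diagonal sum. So the nonzero terms are
$$1,x_1,\dots,x_k,\qquad k=t-1\ge2,\qquad n-2k\ge4.$$

### 5.3. Removing the term $1$

An *assignment* gives each $x_i$ a set $A_i$ of at least two columns, where the $A_i$ are disjoint and $j\mapsto x_iw_j$ is injective on $A_i$. Its tuple has $B_i=\{x_iw_j:j\in A_i\}$. Any spare column can be given to the row $1$, so
$$\sum_ix_iw_j=-w_j\ \text{ has no representation in $\sum B_i$ that avoids column $j$.}\tag{8}$$
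Hence the assignments within a set $Y$ of columns that have a fixed maximal sum form a $|Y|$-family. It is closed if that sum is aperiodic.

Similarly, by §5.2, the assignments to all $t$ nonzero terms with sum $G\setminus\{0\}$ form a closed $n$-family. Restrict it at a smallest set $B$ belonging to the term $1$. By Lemma 8, $B$ is a progression that is not a coset, and the other sets have spanning sum $G\setminus(-B)$.

Now release the columns of $B$ for use by $x_1,\dots,x_k$, one at a time from one end, until one remains. At each stage take a maximal sum containing the previous sum. If $B'$ is still withheld, then by (8) the new sum is either the previous sum or $G\setminus(-B')$. Proposition 6(i) excludes the former. After translating $w$, we obtain an assignment with sum $G\setminus\{0\}$.

Let $\mathcal F$ be the set of all tuples of assignments with this sum. By (8), their unused or redundant columns have value $0$. Adding an unused column to one set either preserves the sum or makes it $G$.

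### 5.4. Suppose no such addition gives $G$

Then $\mathcal F$ is a closed $n$-family of excess at least $4$, in which only $0$ can be redundant. By Lemma 8, each large set is a punctured coset or has the form $\{0,\pm y\}$.

If a set is a punctured $K$-coset, restrict at it and apply Lemma 7 with $\epsilon=0$. Another set then has three points in a $K$-coset. All three are redundant, which is impossible.

Fix a large set $B=\{0,\pm y\}$ and restrict at it. This gives a family $\mathcal F'$ with sum $G\setminus B$ and excess at least $3$. Restrict again at any large set $B'=\{0,\pm y'\}$. The resulting sum $S'$ is spanning by (4), so $|S'|\ge n-6$ by Proposition 6(i). Since $0\notin S'+B+B'$, we get $|B+B'|\le6$. But $B+B'$ is an aperiodic translate of $\Sigma(y,y')+\Sigma(y,y')$. Kneser's theorem gives $y'=\pm y$.

Thus every large set in $\mathcal F'$ equals $B$. A full member contains at least three copies of $B$, so one zero column is redundant. Moving it to any pair not containing $0$ shows that this pair is $\{\pm y\}$. So every set of the member contains $0$ or equals $\{\pm y\}$. Together with $B$, these sets represent $0$, a contradiction.

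### 5.5. Suppose some addition gives $G$

We now have $B_1+\dots+B_k=G$, where $0$ was just added to $B_1$. By (8), the weight is $n$, and the element coming from column $j$ has private sum $-w_j$. So every element is irredundant, and $\kappa\ge0$ in (4) for every subtuple. Subtuples omitting $B_1$ have aperiodic sums.

**(A)** *If a subtuple of weight $N$ has spanning sum $S$ with $|S|<N$ and $|S|\le n-2$, then it consists of pairs and $S$ is an interval.*

If $S$ is aperiodic, the subtuple alone is a closed family, and Proposition 6(i) applies. Otherwise $S=S_0+B_1$, and $S_0$ is spanning by (4). The aperiodic set $S_1=S_0+(B_1\setminus\{0\})$ has fewer than $N-1$ points, so it is an interval. Since $S\ne G$ is periodic, $|S|\ge2|S_1|>|S_1|+|S_0|\ge|S|$. This contradiction proves (A).

Let $B$ be any large set of the tuple, and put $r=|B|$. Let $S$ be the sum of the other sets, and put $U=G\setminus S$.

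If some of the other sets sum to a progression $P$, then each translate $P+b$ has a private point, and no point lies in three translates. Hence
$$|P+B|\ge r(|P|+1)/2.\tag{9}$$
In particular, $S$ cannot be both a sum of pairs and a progression. In that case $r\ge6$ and $n\le2|S|+r-2<r(|S|+1)/2$. So $S$ is spanning by (4), and $|U|\le r$ by (A).

Adding the other sets to $B$ one element at a time gives
$$n\ge r+|H(B)|\sum_{\text{others}}(|B_i|-1).$$
It follows that $B$ is not a coset, and that $B$ is aperiodic if $r=4$.

Let $z_b$ be the private sum of $b\in B$ given by (8). The $z_b$ are distinct, and each set $z_b-(B\setminus\{b\})$ lies in $U$. These sets are not all equal. If they all equalled $V$, then $\{z_b:b\in B\}-v=B$ for every $v\in V$, and $B$ would be a coset. Hence $|U|=r$, and $U$ lies in a coset of $\langle B\rangle$.

**(B)** *Every large set has exactly three elements.*

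Suppose $r\ge4$. Any two translates $U+b$ and $U+b'$ share at least $r-2$ of the private sums. Counting differences in $U$ gives
$$(|B-B|-1)(r-2)\le r(r-1).$$
So $|B-B|\le r+2<3r/2$ if $r\ge5$, and $|B-B|\le7$ if $r=4$. By Kneser's theorem, $B-B$ is a subgroup, unless $r=4$ and $B-B$ is aperiodic of size $7$.

In that exceptional case $U-U=B-B$, no difference has order two, and the six pairs in $U$ fall into three couples with equal differences up to sign. If one couple consists of disjoint pairs, then all do, and this forces a difference of order two. So the couples are three-term progressions with distinct middle terms. Translate the fourth point to $0$. The progressions are then $0,u,2u$, and doubling permutes the three middle terms cyclically. Thus $U-U$ is a subgroup of order $7$, a contradiction.

So $K=B-B$ is a subgroup with $|K|<2r$. It is proper, since otherwise $r\ge5$ and $S$ is a pair. As $U$ lies in a $K$-coset, $\lambda_S(d)=r$ for $d\notin K$. In particular, $S$ is not an interval.

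Choose another set $B'$ not contained in a $K$-coset, and let $S'$ be the sum of the remaining sets. Kemperman–Scherk and Lemma 5(a) give
$$|S'|\le n+1-(2r+|B'|-2)<n-r-|B'|.$$
So at least two sets remain, and $|S'|\ge3$. By (A), $S'$ is non-spanning or an interval. Apply Lemma 5 and (4) to $S=S'+B'$. Equality holds, so $S'$ is a progression whose difference $d$ has $\lambda_S(d)\le2$. Thus $d\in K$, and (9) gives $|K|\ge2r$. This proves (B).

There are therefore at least four large sets. Let $B$ be one of them. Its set $U$ has three points and has every difference of $B$. It is not a translate of $-B$, because $S+B=G$.

Suppose $B$ is a progression $b_i=b_0+id=xy_i$ for $i=0,1,2$, where $x$ is its row and the $y_i$ are its columns. The set $-U$ contains $y_i+b_j$ for $i\ne j$, and it contains only one pair of difference $d$. So $y_2-y_0=d$, whence $xd=2d$. The pair $y_1+\{b_0,b_2\}$ meets $y_0+\{b_1,b_2\}$, so $y_1-y_0\in\{-d,0,d,2d\}$. Multiplying by $x$ gives $3d=0$. Then $B$ is a coset, which is false.

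So the three differences of $B$ are distinct up to sign. They determine a three-element set up to translation and reflection. Hence $U$ is a translate of $B$.

Let $B'$ be another large set, and let $S'$ be the sum of the rest. By (4) and (A), $|S'|\ge n-6$. Since $U-B'$ misses $S'$, we get $|B-B'|\le6$. Two translates of $B$ share at most one point, or two if the shift is $m$. So $B$ and $B'$ share all three differences, or they share $m$ and one other difference, which implies the same. Thus $B'$ is a translate of $\pm B$.

If $B'$ were a translate of $B$, then $|B-B|\le6$ would make $B$ a translate of some $\{0,m,y\}$. Then $B+B'$ would have a redundant element. So any two large sets are reflections, but not translates, of each other. This is impossible for three sets, and the case $t<m$ is finished.

## 6. The case $t=m$

In this section, *system* means an admissible system of $m$ switches. To *resplit* two switches is to divide their four rows and four columns into two switches in another way. By (R), resplitting in a thin system gives a system. Write $\|d\|$ for the least absolute value of an integer representing $d$.

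**Lemma 11.** *Neither $a$ nor $w$ takes exactly two values modulo $m$ that differ by a unit modulo $m$.*

*Proof.* Otherwise normalise so that $w_j=\bar w_j+m\epsilon_j$ with $\bar w_j,\epsilon_j\in\{0,1\}$. Since $\sum w_j=0$, the two classes $W_0,W_1$ each have $m$ terms, and $\sum\epsilon_j$ is odd.

If all $a_i$ have the same parity, translate them to be even. By EGZ, some $m$ of them sum to $0$ in $G$. Matching these with $W_1$ gives a zero sum.

Otherwise use EGZ to split $a$ into halves $A_0,A_1$ whose sums are divisible by $m$. Every matching of halves to halves has sum in $\{0,m\}$, and hence has sum $m$. If the halves have constant and opposite parities, two matchings that pair the halves in opposite ways have total $\sum a_i+m\sum\epsilon_j=m$. This is a contradiction. So one half contains both parities. Then $W_0$ and $W_1$ are constant, since otherwise a transposition changes the sum by $m$. Translate them to $0$ and $c$. As $mc=0$, $c$ is even, and the sum $c\sum A_1$ is zero. ∎

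### 6.1. The possible values of a system

Up to signs and a common unit factor, the values $T$ of a system have one of the following forms. The first three are thin.

1. $T$ is smooth, with $\sum_{d\in T}\|d\|\le n-2$.
2. $T$ consists of $m-2$ copies of $2$ and two copies of an odd $u\ne m$.
3. All values are $1$ or $m+1$, and each occurs at least three times.
4. Two values equal $m$, and the others are $1$ modulo $m$.
5. All values are even, and $L(T)=2G$.

To see this, first let $L=L(T)\ne0$. Then $m\le|L|+|G/L|-2$, so $L$ has index $2$ or order $2$. Index $2$ gives form 5. Order $2$ gives form 4, by Lemma 2(a) and (2) in $G/L$.

Now let $T$ be thin. If $H=H(\Sigma(T))\ne0$, Kneser's theorem gives $m\le(|H|-2)+(|G/H|-2)<m$. So $\Sigma(T)$ is aperiodic. We use three observations.

* If a subsequence is smooth with at least $m-1$ sums, then $T$ has form 1, since no term equals $m$.
* If $m-2$ terms lie in a proper subgroup, that subgroup is $2G$, and they agree up to sign by (2). The other two terms are odd. They also agree up to sign, since otherwise $\Sigma(T)=G$. This is form 2.
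* If a proper nonempty subsequence $X$ has more than $2|X|$ sums, its complement $X'$ has fewer than $2|X'|$. By Proposition 6(i), $X'$ is smooth or does not generate $G$.

Suppose $X$ consists of three terms that are distinct up to sign. At most one relation $\pm d\pm d'\pm d''=0$ holds, up to overall sign, so $X$ has at least seven sums. If $X'$ is smooth, adding the term of $X$ of least norm with respect to its generator brings us to the first observation. Otherwise $X'$ lies in $2G$. By the second observation we may assume that the terms of $X$ are odd. Then $\Sigma(X)$ has at least three points of each parity, while $\Sigma(X')$ misses at most two points of $2G$. This gives $\Sigma(T)=G$, which is impossible.

So let $T$ have at most two values $g,u$, up to sign. If one occurs at least $m-2$ times, use the first two observations. Otherwise each occurs at least three times. If $(g,g,u,u)$ has nine sums, its complement is smooth, and so is $T$. If it has fewer, either one value is $\pm2$ times the other, giving form 1, or $2g=\pm2u$, giving form 3.

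### 6.2. Forms 3 and 4 do not occur

Take two switches $\Gamma,\Gamma'$ whose values are $\pm1$ modulo $m$. The subset sums of the other values contain $m-3$ consecutive classes modulo $m$ entirely. So $D(\Gamma\vee\Gamma')$ lies in three consecutive classes. As $m\ge5$, any resplitting with both values nonzero modulo $m$ has both values $\pm1$ modulo $m$.

Work modulo $m$, and normalise $\Gamma$ to have rows $0,1$ and columns $0,1$. Exchanging the column pairs shows that $\Gamma'$ has rows $x,x+1$ and columns $y,y+1$. Pairing the rows as $(0,x),(1,x+1)$ gives $x\in\{0,\pm1\}$, and likewise $y\in\{0,\pm1\}$. If both are nonzero, the rows and the columns are translates of $(-1,0,0,1)$, which gives five diagonal sums.

So any two such switches have the same rows or the same columns modulo $m$. It follows that all of them have the same rows, or all have the same columns. In form 3, this contradicts Lemma 11.

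In form 4, let $\Gamma''$ have value $m$. Then $D(\Gamma\vee\Gamma'')$ lies in two consecutive classes, so all values in this matrix are $0$ or $\pm1$ modulo $m$. Hence the rows and columns of $\Gamma''$ also lie in $\{0,1\}$ modulo $m$. Again Lemma 11 is contradicted.

### 6.3. Some system has form 1

In form 5, the diagonal sums built from the switches must be odd. Since $\sum w_j$ is even, an even number of switches have columns of different parity. The same holds for rows. Only these switches can contribute an odd amount.

By symmetry, we may therefore assume that two switches have columns of different parity, one with odd rows and one with even rows. Exchanging one row between them gives two odd values. By (R), this gives a system of form 1 or 2.

In form 2, let $\Gamma$ have value $\xi\eta=\pm2$, and let $\Gamma'$ have value $\pm u$. The subset sums of the other values miss just two elements of each parity. So $D(\Gamma\vee\Gamma')$ is a translate of $\{0,2,u,u+2\}$, and all even values in this matrix are $0$ or $\pm2$.

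If $\xi$ is even, it generates $2G$, and the four products $\xi w_j$ take only two values. So $\Gamma$ has the same columns as $\Gamma'$ modulo $m$. If $\eta$ is even, the same holds for rows. By Lemma 11, we conclude:

> **(E)** In form 2, some switch of value $\pm2$ has $\xi$ even and $\eta$ odd, and has the same columns modulo $m$ as both odd switches. Another has $\xi$ odd and $\eta$ even, and has the same rows modulo $m$ as both odd switches.

Exchange the column pairs of the two switches in (E). The new values have product $\pm4\ne0$, and exactly one is odd. The new system has exactly three odd values, so it has form 1.

### 6.4. Form 1 gives a zero sum

Scale $a$ so that some system has $\sum\|d\|\le n-2$. Call a switch *short* if its value is $\pm1$. Among the systems satisfying this inequality, minimise the number $\rho$ of short switches, and then maximise $\sum\|d\|$. We have
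$$\rho\ge2+\sum_{\|d\|\ge3}(\|d\|-2).\tag{10}$$
So every $\|d\|\le\rho$, and the integer subset sums of the $\|d\|$ fill an interval. In particular, the system is thin.

By (10), the subset sums still form an interval after two switches are removed. The only exceptions occur when both are short and
$$T=(1,1,2,\dots,2)\quad\text{or}\quad T=(1,\dots,1,m-1).\tag{11}$$
That interval has at least $m-1$ points. A resplitting cannot give two values $m$, since form 4 is excluded. Adding the new value of smaller norm first, we see that the new subset sums form an interval too. So, outside the exceptions, every resplitting preserves $\sum\|d\|\le n-2$.

Normalise any short switch $\Gamma_0$ to have rows $0,1$ and columns $0,1$. This can be done without changing the switch values. The *row arc* of a switch is a shortest interval of difference $1$ joining its rows, and its *column arc* is defined likewise.

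**Claim.** *Every other switch $\Gamma$ has $\xi=\pm1$ or $\eta=\pm1$, and both of its arcs meet $\{0,1\}$.*

First let $\Gamma$ not be short. Exchanging column pairs with $\Gamma_0$ gives the values $\xi,\eta$. By minimality of $\rho$, one of them is $\pm1$. Say $\Gamma$ has rows $x,x+\xi$ and columns $y,y+1$, with $2\le\xi\le m-1$.

If the row arc misses $\{0,1\}$, pairing the rows as $(0,x),(1,x+\xi)$ decreases $\rho$. If the column arc misses $\{0,1\}$, reflect so that $2\le y\le m$. Re-pairing the columns gives the values $(y,\xi y)$ or $(y+1,\xi(y-1))$. Minimality forces $\xi y,\xi(y-1)\in\{0,\pm1\}$. Then $\xi=2$ and $2y=1$, which is impossible for even $n$.

Now let $\Gamma$ be short. Outside (11), exchanging column pairs gives $\xi,\eta=\pm1$. If the rows are $x,x+1$, the pairing $(0,x),(1,x+1)$ gives $x\in\{0,\pm1\}$. The same argument applies to the columns.

In the first case of (11), use (E) and the part of the claim already proved. They show that each short switch has exactly the columns of the first switch in (E), and exactly the rows of the second.

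In the second case of (11), let a resplitting have values $v,v'$. The new system is thin, so neither value is $m$. The subset sums of the other values miss only a translate of $\{-1,0,1,m\}$. So this set contains a translate of $\{0,v\}+\{0,v'\}$, which forces $\|v\|=\|v'\|\in\{1,m-1\}$. Since $\xi$ is a unit, $\|\xi\|=m-1$ would make $m$ even and give a system of form 3. Hence $\xi,\eta=\pm1$. If $x\notin\{0,\pm1\}$, both $(x,x)$ and $(x-1,x+1)$ occur as $(v,v')$. The first gives $x=m\pm1$, and then the second contains $m$. The columns are treated in the same way. This proves the claim.

Next we show that all row arcs have a common point. Otherwise two of them are $[-\xi_1,0]$ and $[1,1+\xi_2]$, with $1\le\xi_i\le m-1$. If $\xi_1=1$, exchange that row pair with the row pair of $\Gamma_0$. The values are unchanged, but now a short switch has rows $-1,0$, and these miss $[1,1+\xi_2]$. This contradicts the claim. So $\xi_1\ge2$, and likewise $\xi_2\ge2$. Both switches then have column difference $\pm1$. Pairing their rows as $(-\xi_1,1),(0,1+\xi_2)$ preserves $\rho$ and increases $\sum\|d\|$, a contradiction.

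The column arcs also have a common point. Translate both common points to $0$. Each switch now has integer representatives $x\le0\le x'$ for its rows and $y\le0\le y'$ for its columns, with $(x'-x)(y'-y)=\|d\|$. Its two diagonal sums satisfy
$$xy'+x'y\le0\le xy+x'y'$$
and differ by $\|d\|$. Choosing one diagonal in each switch therefore gives every integer in an interval whose left end is at most $0$ and whose right end is at least $0$. Hence $0\in D(M)$. This contradiction proves the Theorem. ∎
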